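\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\T}{\mathsf{T}}

\begin{document}

\title{A matrix proof of the characterization of spectral data for Sturm--Liouville problems with a boundary condition linear in the spectral parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Guliyev's description of the eigenvalues and norming constants of Sturm--Liouville problems with one boundary condition linear in the spectral parameter. The differential equation and the orthogonality relations are both read off from the inverse of one finite symmetric matrix, and the boundary condition from a $2\times2$ determinant. The corresponding theorem for constant boundary conditions is not used. The description of pairs of spectra is obtained as a consequence.
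\end{abstract}

\section{Introduction}

Let $\mathcal{P}(q,h,H,H_1,H_2)$ stand for the eigenvalue problem
\begin{gather}
  -y''+q(x)y=\lambda y,\qquad x\in[0,\pi], \label{eq:ode}\\
  y'(0)-hy(0)=0, \label{eq:left}\\
  \lambda\bigl(y'(\pi)+Hy(\pi)\bigr)=H_1y'(\pi)+H_2y(\pi), \label{eq:right}
\end{gather}
in which $q\in L_2(0,\pi)$ and the four constants are real, and
\begin{equation}\label{eq:rho}
  \rho:=HH_1-H_2>0.
\end{equation}
Guliyev \cite[Theorem 5.1]{G05} proved that real sequences $\{\lambda_n\}_{n\ge0}$ and $\{\gamma_n\}_{n\ge0}$ are the eigenvalues and norming constants of such a problem if and only if
\begin{gather}
  \sqrt{\lambda_n}=n-1+\frac{\omega}{n\pi}+\frac{\zeta_n}{n},\qquad \omega\in\mathbb{R},\quad\{\zeta_n\}\in l_2, \label{eq:lambda}\\
  \gamma_n=\frac{\pi}{2}+\frac{\zeta_n'}{n},\qquad \{\zeta_n'\}\in l_2, \label{eq:gamma}\\
  \lambda_n\ne\lambda_j\quad(n\ne j),\qquad \gamma_n>0. \label{eq:distinct}
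\end{gather}
(Asymptotic formulas always refer to large $n$.) Our purpose is to give a simpler proof of this theorem.

The proof in \cite{G05} follows Gel'fand and Levitan \cite{GL}. It takes the differential equation, Parseval's equality and a Riesz basis theorem from the classical theory \cite{FY}. It then uses Marchenko's lemma on infinite products, a contour integral and an expansion theorem to find the inner products of the prospective eigenfunctions. A second approach \cite{BBW,G20} covers more general boundary conditions. It removes the parameter from the boundary condition by Darboux transformations, and then needs the whole characterization theorem for constant boundary conditions. In the Dirichlet case that theorem can in turn be proved by an inverse function or fixed point argument followed by further Darboux transformations \cite{PT,Ch}.

We work instead with the first $N+1$ pairs $(\lambda_n,\gamma_n)$ and a symmetric matrix $M(x)$ of order $2N+1$. The main observation is that $M(\pi)$ has a zero diagonal block of order $N$. The complementary block of its inverse therefore has rank one, and this statement is already the required orthogonality relation. None of the intermediate results just listed is needed.

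Several ingredients are known. Truncated data were used for constant boundary conditions by McLaughlin and Handelman \cite{MH} and by Ben-Artzi, Marletta and R\"osler \cite{BMR}; the latter authors rely on the classical theorem and prove convergence of the potentials in $W^{-1,p}$. Lemma~\ref{lem:ode} is a matrix form of double commutation \cite{GT,KST}. Lemma~\ref{lem:a} is a variant of \cite[Lemma 1.5.4]{FY}. The removal of zeros in Lemma~\ref{lem:positive} is a standard device for nonharmonic Fourier series \cite{Y}, and the completeness argument in Lemma~\ref{lem:two} is that of Bari and of Birkhoff and Rota \cite{BR}. The idea of obtaining \eqref{eq:right} from the orthogonality relation and Lagrange's identity comes from \cite{G05}. All these steps are proved below.

Section~\ref{sec:prelim} contains the standard proof of necessity. The finite system is studied in Section~\ref{sec:main}, and Section~\ref{sec:rec} completes the proof of the theorem. Section~\ref{sec:two} is a supplement, in which the two-spectra theorem of \cite{G05} is deduced. The separate uniqueness theorem of \cite{G05} is neither used nor reproved.

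\section{Preliminaries}\label{sec:prelim}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of the real space $L_2(0,\pi)$. Throughout, $s=\sqrt\lambda$, $s_n=\sqrt{\lambda_n}$, and
\[
  m:=n-1,\qquad \delta_n:=s_n-m.
\]
Let $\varphi(x,\lambda)$ solve \eqref{eq:ode} with $\varphi(0,\lambda)=1$, $\varphi'(0,\lambda)=h$. It satisfies Lagrange's identity
\begin{equation}\label{eq:lagrange}
  (\lambda-\mu)\int_0^\pi\varphi(x,\lambda)\varphi(x,\mu)\rmd x
  =\varphi(\pi,\lambda)\varphi'(\pi,\mu)-\varphi'(\pi,\lambda)\varphi(\pi,\mu)
\end{equation}
and the Volterra equation
\begin{equation}\label{eq:volterra}
  \varphi(x,\lambda)=\cos sx+\frac hs\sin sx+\frac1s\int_0^x\sin s(x-t)\,q(t)\varphi(t,\lambda)\rmd t.
\end{equation}
By Gronwall's inequality, uniformly in $x$ for $|s|\ge1$,
\begin{equation}\label{eq:rough}
  \varphi(x,\lambda)=\cos sx+O\bigl(|s|^{-1}e^{|\im s|x}\bigr),\qquad
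  \varphi'(x,\lambda)=-s\sin sx+O\bigl(e^{|\im s|x}\bigr).
\end{equation}
Put
\[
  w(\lambda):=\varphi'(\pi,\lambda)+H\varphi(\pi,\lambda),\qquad
  \chi(\lambda):=\lambda w(\lambda)-H_1\varphi'(\pi,\lambda)-H_2\varphi(\pi,\lambda).
\]
The eigenvalues $\lambda_n$ are the zeros of the entire function $\chi$. Together with the \emph{norming constants}
\begin{equation}\label{eq:norming}
  \gamma_n:=\int_0^\pi\varphi^2(x,\lambda_n)\rmd x+\frac{w^2(\lambda_n)}{\rho}
\end{equation}
they form the \emph{spectral data}.

\begin{lem}\label{lem:simple}
The zeros of $\chi$ are real and simple, and $\dot\chi(\lambda_n)w(\lambda_n)=\rho\gamma_n>0$, where the dot denotes $\mathrm{d}/\mathrm{d}\lambda$.
\end{lem}
\begin{proof}
By \eqref{eq:lagrange},
\[
  \chi(\lambda)w(\mu)-\chi(\mu)w(\lambda)
  =(\lambda-\mu)\Bigl(\rho\int_0^\pi\varphi(x,\lambda)\varphi(x,\mu)\rmd x+w(\lambda)w(\mu)\Bigr).
\]
For $\mu=\bar\lambda$ the last factor is positive, so the zeros are real. Now take $\mu=\lambda_n$, divide by $\lambda-\lambda_n$ and let $\lambda\to\lambda_n$.
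\end{proof}

\begin{thm}\label{thm:necessity}
For large $N$ the disc $|\lambda|<(N-\frac12)^2$ contains exactly $N+1$ eigenvalues. If the eigenvalues are numbered increasingly, then \eqref{eq:lambda}--\eqref{eq:distinct} hold with $\omega=h+H+\frac12\int_0^\pi q(t)\rmd t$.
\end{thm}
\begin{proof}
Lemma~\ref{lem:simple} gives \eqref{eq:distinct}. From \eqref{eq:rough},
\begin{equation}\label{eq:chi}
  \chi(\lambda)=-s^3\sin s\pi+O\bigl(|s|^2e^{|\im s|\pi}\bigr),
\end{equation}
and the count follows from Rouch\'e's theorem. Since \eqref{eq:chi} also excludes large negative zeros, $|\delta_n|\le\frac12$ for large $n$. Moreover $\sin s_n\pi=O(1/n)$, so $\delta_n=O(1/n)$ and $\varphi(x,\lambda_n)=\cos mx+O(1/n)$.

The equation $\chi(\lambda_n)=0$ gives $w(\lambda_n)=O(1/n)$, while the derivative of \eqref{eq:volterra} gives
\[
  (-1)^mw(\lambda_n)=-\pi m\delta_n+h+H+\int_0^\pi q(t)\cos^2mt\rmd t+O(1/n).
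\]
Thus $\pi m\delta_n=\omega+\frac12\int_0^\pi q(t)\cos2mt\rmd t+O(1/n)$, and Bessel's inequality yields \eqref{eq:lambda}.

Equation \eqref{eq:volterra} itself gives
\[
  \varphi(x,\lambda_n)=\cos mx+\frac{g_n(x)\sin mx}{m}-\frac{\cos mx}{2m}\int_0^xq(t)\sin2mt\rmd t+O(n^{-2}),
\]
where $g_n(x)=h-m\delta_nx+\int_0^xq(t)\cos^2mt\rmd t$. Integration by parts shows that $\int_0^\pi g_n(x)\sin2mx\rmd x=O(1/n)$. Also $\int_t^\pi\cos^2mx\rmd x=(\pi-t)/2+O(1/n)$. Squaring and integrating, we find
\[
  \gamma_n=\frac\pi2-\frac1{2m}\int_0^\pi(\pi-t)q(t)\sin2mt\rmd t+O(n^{-2}),
\]
and Bessel's inequality yields \eqref{eq:gamma}.
\end{proof}

\section{Main equation in matrix form}\label{sec:main}

In this section and the next, $\{\lambda_n\}$ and $\{\gamma_n\}$ are arbitrary real sequences satisfying \eqref{eq:lambda}--\eqref{eq:distinct}. Replacing $(q,H_1,H_2)$ by $(q+c,H_1+c,H_2+cH)$ adds $c$ to all eigenvalues of a problem and preserves $\rho$ and the norming constants. We may therefore subtract $2\omega/\pi$ from every $\lambda_n$ and assume that $\omega=0$.

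Put
\[
  c_n(x):=\frac{\cos s_nx}{\sqrt{\gamma_n}},\qquad
  e_0:=0,\quad e_1:=\frac1{\sqrt\pi},\quad e_n(x):=\sqrt{\frac2\pi}\cos(n-1)x\quad(n\ge2).
\]
These functions are real, $\{e_n\}_{n\ge1}$ is an orthonormal basis, and $\|c_n-e_n\|=O(1/n)$. Define
\[
  F_N(x,t):=\sum_{n=0}^N\bigl(c_n(x)c_n(t)-e_n(x)e_n(t)\bigr),\qquad a_N(x):=F_N(x,0).
\]
Then $a_N$ is even and $F_N(x,t)=\frac12\bigl(a_N(t+x)+a_N(t-x)\bigr)$.

\begin{lem}\label{lem:a}
On $[-2\pi,2\pi]$ the functions $a_N$ converge uniformly and their derivatives converge in $L_2$.
\end{lem}
\begin{proof}
Let $\eta_n=1/\gamma_n-2/\pi$. The sequences $\{n\delta_n\}$ and $\{n\eta_n\}$ are in $l_2$, so $\{\delta_n\}$ and $\{\eta_n\}$ are in $l_1$. For large $n$ the $n$th term of the sum is $\gamma_n^{-1}\cos s_nx-\frac2\pi\cos mx=O(|\delta_n|+|\eta_n|)$. Its derivative is
\[
  -m\eta_n\sin mx-x\,\frac{m\delta_n}{\gamma_n}\cos mx+O(|\delta_n|),
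\]
and a Fourier series with coefficients in $l_2$ converges in $L_2$.
\end{proof}

We also write $F_N$ for the integral operator with kernel $F_N$. We shall use the stability of the Fredholm index: if the range of an isometry between Hilbert spaces has finite codimension $d$, then any compact perturbation $C$ of it has closed range of codimension $d+\dim\ker C$.

\begin{lem}\label{lem:positive}
There is $\varepsilon>0$ such that $I+F_N\ge\varepsilon I$ in $L_2(0,x)$ for all $x\in(0,\pi]$ and all large $N$.
\end{lem}
\begin{proof}
Extending functions by zero, we may take $x=\pi$. The map $Cf=\{\langle f,c_n\rangle\}_{n\ge0}$ is a Hilbert--Schmidt perturbation of the isometry $f\mapsto\{\langle f,e_n\rangle\}_{n\ge0}$, for which $d=1$. Hence the range of $C$ is a closed proper subspace of $l_2$.

We claim that $C$ is injective. Write $\hat f(\lambda)=\int_0^\pi f(t)\cos st\rmd t$. If $\hat f(\mu)=0$ for a real $\mu$, solve $-g''-\mu g=f$ with $g(\pi)=g'(\pi)=0$. Integration by parts gives $\hat f(\lambda)=g'(0)+(\lambda-\mu)\hat g(\lambda)$, so $g'(0)=0$ and $\hat g=\hat f/(\lambda-\mu)$. Now suppose $Cf=0$ and $f\ne0$. Then $\hat f$ is a nonzero entire function vanishing at every $\lambda_n$. Dividing out its zero at $\lambda_j$ completely, we obtain a function $g$ for which only the $j$th coordinate of $Cg$ is nonzero. As $j$ is arbitrary, the range of $C$ is dense, a contradiction.

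Being injective with closed range, $C$ is bounded below. Finally,
\[
  \langle(I+F_N)f,f\rangle=\sum_{n\le N}\langle f,c_n\rangle^2+\sum_{n>N}\langle f,e_n\rangle^2=\|C_Nf\|_{l_2}^2,
\]
where $C_N$ is defined like $C$ but with $e_n$ in place of $c_n$ for $n>N$, and $C_N\to C$ in norm.
\end{proof}

Fix such an $N$ and put
\[
  z:=(c_0,\dots,c_N,e_1,\dots,e_N)^\T,\qquad J:=\diag(I_{N+1},-I_N),\qquad
  M(x):=J+\int_0^xzz^\T\rmd t.
\]
Then $F_N(x,t)=z(x)^\T Jz(t)$. Also $z'(0)=0$ and $-z''=\Lambda z$, where
\[
  \Lambda:=\diag\bigl(\lambda_0,\dots,\lambda_N,0^2,\dots,(N-1)^2\bigr).
\]
The symmetric matrix $M(x)$ is invertible on $[0,\pi]$. Indeed, if $M(x)\xi=0$ and $g=z^\T\xi$, then $\xi=-J\int_0^xzg\rmd t$. Hence $(I+F_N)g=0$ on $(0,x)$, so $g=0$ there and $\xi=0$. Our \emph{main equation} is the linear system
\begin{equation}\label{eq:main}
  M(x)y(x)=z(x).
\end{equation}
Its solution $y=(y_0,\dots,y_{2N})^\T$ is smooth. We set
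\[
  k:=-z^\T y,\qquad q_N:=2k',\qquad h_N:=k(0).
\]

\begin{lem}\label{lem:ode}
We have $-y''+q_Ny=\Lambda y$, $y(0)=Jz(0)$ and $y'(0)=h_Ny(0)$. Moreover,
\begin{equation}\label{eq:riccati}
  q_N=2k^2-4z'^\T y.
\end{equation}
\end{lem}
\begin{proof}
Differentiating \eqref{eq:main} twice gives
\[
  My'=z'+kz,\qquad My''=-\Lambda z+kz'+(k'-z^\T y')z.
\]
Next, $\Lambda M-M\Lambda=zz'^\T-z'z^\T$, since both sides vanish at $0$ and have the same derivative. Applying this to $y$ gives $M\Lambda y=\Lambda z-kz'-(z'^\T y)z$. Therefore
\[
  M(y''+\Lambda y)=(k'-z^\T y'-z'^\T y)z=2k'z=q_NMy,
\]
which is the differential equation. The initial conditions follow from $My=z$ and $My'=z'+kz$ at $x=0$. Finally, $z^\T y'=y^\T My'=z'^\T y-k^2$, whence \eqref{eq:riccati}.
\end{proof}

\begin{lem}\label{lem:gram}
There is a vector $v=(v_0,\dots,v_N)^\T$ with $|v|\le1$ such that
\[
  \langle y_i,y_j\rangle+v_iv_j=\delta_{ij},\qquad 0\le i,j\le N.
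\]
\end{lem}
\begin{proof}
Since $(M^{-1})'=-M^{-1}zz^\T M^{-1}=-yy^\T$, we have
\[
  \int_0^\pi yy^\T\rmd x=J-M(\pi)^{-1}.
\]
So we must show that the upper left block $X$ of $M(\pi)^{-1}$, of order $N+1$, has the form $vv^\T$. Because $e_1,\dots,e_N$ are orthonormal,
\[
  M(\pi)=\begin{pmatrix}A&B\\B^\T&0\end{pmatrix},\qquad A\ge I_{N+1}.
\]
The $(N+1)\times N$ matrix $B$ has rank $N$, as $M(\pi)$ is invertible. Let $v$ span $\ker B^\T$, with $v^\T Av=1$; then $|v|\le1$. If $Y$ is the block of $M(\pi)^{-1}$ below $X$, then
\[
  B^\T X=0,\qquad AX+BY=I_{N+1}.
\]
The first equation gives $X=v\xi^\T$ for some vector $\xi$. Multiplying the second by $v^\T$ on the left gives $\xi=v$.
\end{proof}

\section{Reconstruction from spectral data}\label{sec:rec}

We now let $N\to\infty$.

\begin{lem}\label{lem:limit}
The functions $q_N$ converge in $L_2(0,\pi)$, and the numbers $h_N$ converge.
\end{lem}
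\begin{proof}
Put $K_N(x,t)=-z(t)^\T y(x)$. Multiplication of \eqref{eq:main} by $z(t)^\T J$ gives the Gel'fand--Levitan equation
\begin{equation}\label{eq:GL}
  K_N(x,t)+F_N(x,t)+\int_0^xK_N(x,\tau)F_N(\tau,t)\rmd\tau=0,\qquad x,t\in[0,\pi].
\end{equation}
Thus $K_N(x,\cdot)=-(I+F_N)^{-1}F_N(x,\cdot)$ in $L_2(0,x)$. The kernels $F_N$ converge uniformly by Lemma~\ref{lem:a}, and the inverses have norm at most $1/\varepsilon$. Hence $K_N(x,\cdot)$ is bounded and convergent in $L_2(0,x)$, uniformly in $x$. Taking $t=x$ in \eqref{eq:GL}, we see that $K_N(x,x)$ converges uniformly. In particular $h_N=K_N(0,0)$ converges.

By \eqref{eq:riccati}, $q_N(x)$ is the value of $2K_N^2+4\partial_tK_N$ at $t=x$. Differentiating \eqref{eq:GL} in $t$, we obtain
\[
  q_N(x)=-2a_N'(2x)+2K_N^2(x,x)-2\int_0^xK_N(x,\tau)\bigl(a_N'(x+\tau)+a_N'(x-\tau)\bigr)\rmd\tau.
\]
By Lemma~\ref{lem:a} and the Cauchy--Schwarz inequality, the first term converges in $L_2$ and the other two converge uniformly.
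\end{proof}

Denote the limits by $q$ and $h$, let $\varphi$ be the corresponding solution, and put
\[
  u_n(x):=\varphi(x,\lambda_n)/\sqrt{\gamma_n}.
\]
For $N\ge n$, Lemma~\ref{lem:ode} says that $y_n$ is given by the same formula with $q_N,h_N$ in place of $q,h$. So $y_n\to u_n$ uniformly for each fixed $n$, by Gronwall's inequality. The vectors of Lemma~\ref{lem:gram}, extended by zeros, lie in the unit ball of $l_2$. From now on $\{v_n\}\in l_2$ denotes the weak limit of a subsequence of them. Then
\begin{equation}\label{eq:gram}
  \langle u_i,u_j\rangle+v_iv_j=\delta_{ij},\qquad i,j\ge0.
\end{equation}

\begin{lem}\label{lem:two}
At least two of the numbers $v_n$ are nonzero.
\end{lem}
\begin{proof}
By \eqref{eq:gram} the vectors $\Phi_n=(u_n,v_n)$ are orthonormal in $L_2(0,\pi)\oplus\mathbb{R}$, and $\|u_n-e_n\|=O(1/n)$ by \eqref{eq:rough}. The isometry taking the orthonormal basis $(0,1),(e_1,0),(e_2,0),\dots$ to $\Phi_0,\Phi_1,\Phi_2,\dots$ is therefore a Hilbert--Schmidt perturbation of the identity, and so it is onto. Expanding $(0,1)$ in the basis $\{\Phi_n\}$ gives $\sum v_n^2=1$ and $\sum v_nu_n=0$. No $u_n$ vanishes identically, and the claim follows.
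\end{proof}

To find the second boundary condition, consider the plane vectors
\[
  p_n:=\begin{pmatrix}u_n(\pi)\\u_n'(\pi)\end{pmatrix},\qquad
  r_n:=v_n\begin{pmatrix}1\\\lambda_n\end{pmatrix}.
\]
By \eqref{eq:lagrange} and \eqref{eq:gram},
\begin{equation}\label{eq:det}
  \det(p_i,p_n)=(\lambda_n-\lambda_i)v_iv_n=\det(r_i,r_n),\qquad i,n\ge0.
\end{equation}
Choose $i\ne j$ with $v_iv_j\ne0$. Then $r_i,r_j$ are independent, and the real matrix $S$ taking them to $p_i,p_j$ has determinant $1$ by \eqref{eq:det}. The same identity now shows that $p_n-Sr_n$ has zero determinant with each of the independent vectors $p_i,p_j$. Hence $p_n=Sr_n$ for every $n$.

The upper right entry $b$ of $S$ is not zero, because $v_n\to0$ whereas $|u_n(\pi)|\to\sqrt{2/\pi}$. We may therefore define $H$, $H_1$, $H_2$ by
\[
  S=b\begin{pmatrix}-H_1&1\\H_2&-H\end{pmatrix}.
\]
The equality $\det S=1$ reads $b^2\rho=1$, so \eqref{eq:rho} holds. The equality $p_n=Sr_n$ gives
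\[
  u_n'(\pi)+Hu_n(\pi)=-b\rho v_n,\qquad H_1u_n'(\pi)+H_2u_n(\pi)=-b\rho\lambda_nv_n.
\]
Thus $\lambda_n$ is an eigenvalue of $\mathcal{P}(q,h,H,H_1,H_2)$, and its norming constant \eqref{eq:norming} equals
\[
  \gamma_n\bigl(\|u_n\|^2+b^2\rho v_n^2\bigr)=\gamma_n\bigl(\|u_n\|^2+v_n^2\bigr)=\gamma_n.
\]
There are no other eigenvalues, since for large $N$ the disc of Theorem~\ref{thm:necessity} already contains $\lambda_0,\dots,\lambda_N$. Together with Theorem~\ref{thm:necessity}, this establishes the main result.

\begin{thm}[{\cite[Theorem 5.1]{G05}}]\label{thm:main}
Real sequences $\{\lambda_n\}_{n\ge0}$ and $\{\gamma_n\}_{n\ge0}$ are the spectral data of a problem \eqref{eq:ode}--\eqref{eq:rho}, with real $q\in L_2(0,\pi)$ and real $h,H,H_1,H_2$, if and only if they satisfy \eqref{eq:lambda}--\eqref{eq:distinct}.
\end{thm}

\begin{rem}
The proof is constructive. Since $k=-(\log|\det M|)'$, for $\omega=0$ the potential is the limit in $L_2$ of the elementary functions $-2(\log|\det M|)''$.
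\end{rem}

\begin{exmp}
Take the data of \cite[Example 5.1]{G05}: $\lambda_0=0$, $\lambda_1=\frac14$, $\lambda_n=(n-1)^2$ for $n\ge2$, $\gamma_0=\pi$, and $\gamma_n=\frac\pi2$ for $n\ge1$. Here $F_N$ is the same for all $N\ge1$, so $N=1$ suffices. With $D=\pi+x+\sin x$ we find $q=-2(\log D)''$, $h=-2/\pi$ and
\[
  u_0=\frac1{\sqrt\pi}\Bigl(1-\frac{2\sin x}{D}\Bigr),\qquad
  u_1=\frac{\sqrt{2\pi}}{D}\cos\frac x2,\qquad
  v_0=-\frac2\pi,\qquad v_1=\frac1{\sqrt2}.
\]
The equations $Sr_0=p_0$, $Sr_1=p_1$ give $b=2\sqrt\pi$, $H=0$, $H_1=\frac14$ and $H_2=-\frac1{4\pi}$. (The value $-\frac1{8\pi}$ printed in \cite{G05} comes from a missing factor $2$ in the formula for $\varphi$ there.)
\end{exmp}

\section{Reconstruction from two spectra}\label{sec:two}

As in \cite{G05,LG}, two spectra are reduced to spectral data through the quotient of the characteristic functions. We estimate this quotient directly, by a calculation like the one in \cite[Theorem 3.3]{Ch}. It uses Hilbert's inequalities \cite[Section 8.12]{HLP}: the matrices with entries $1/(i-m)$ and $1/(i+m)$ for $i,m\ge1$, $i\ne m$, and zeros on the diagonal, are bounded on $l_2$.

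\begin{lem}\label{lem:product}
Let $\lambda_0<\lambda_1<\cdots$ satisfy \eqref{eq:lambda}, and let $d_n:=\mu_n-\lambda_n=d+\kappa_n$ be real, with $\{\kappa_n\}\in l_2$. Put
\[
  R(\lambda):=\prod_{j=0}^\infty\frac{\mu_j-\lambda}{\lambda_j-\lambda},\qquad
  \beta_n:=\lim_{\lambda\to\lambda_n}(\lambda_n-\lambda)R(\lambda).
\]
Then $R(\lambda)\to1$ as $\lambda\to-\infty$, and $\beta_n=d_n(1+\xi_n/n)$ with $\{\xi_n\}\in l_2$. If in addition
\begin{equation}\label{eq:interlace}
  \lambda_0<\mu_0<\lambda_1<\mu_1<\cdots,
\end{equation}
then $\beta_n>0$ and $R(\lambda)=1+\sum_n\beta_n/(\lambda_n-\lambda)$.
\end{lem}
\begin{proof}
The factors are $1+d_j/(\lambda_j-\lambda)$, so the product converges and tends to $1$ at $-\infty$. We have $\beta_n=d_nP_n$, where $P_n=\prod_{j\ne n}\bigl(1+d_j/(\lambda_j-\lambda_n)\bigr)$. Since $\lambda_{i+1}=i^2+O(1)$ and $|i^2-m^2|\ge m|i-m|$, for large $n$
\[
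  \log P_n=\sum_{i\ge1,\ i\ne m}\frac{d+\kappa_{i+1}}{2m}\Bigl(\frac1{i-m}-\frac1{i+m}\Bigr)+O(m^{-2}).
\]
The terms with $d$ telescope to $3d/(4m^2)$. By Hilbert's inequalities, the remaining sum is $1/m$ times an $l_2$ sequence. This proves the asymptotics.

Under \eqref{eq:interlace}, all factors of $P_n$ are positive, and those with $j>n$ exceed $1$. The product over $j\le N$ in $R$ therefore has the partial fraction expansion $1+\sum_{n\le N}\beta_{n,N}/(\lambda_n-\lambda)$ with $0<\beta_{n,N}\uparrow\beta_n$. As $\{\beta_n\}$ is bounded, dominated convergence applies.
\end{proof}

\begin{thm}[{cf.\ \cite[Theorem 7.1]{G05}}]\label{thm:twospectra}
Let $\sigma>0$. Increasing sequences $\{\lambda_n\}_{n\ge0}$ and $\{\mu_n\}_{n\ge0}$ are the spectra of some problems $\mathcal{P}(q,h,H,H_1,H_2)$ and $\mathcal{P}(q,h+\sigma,H,H_1,H_2)$ if and only if they satisfy \eqref{eq:lambda}, \eqref{eq:interlace} and
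\begin{equation}\label{eq:difference}
  \sqrt{\mu_n}-\sqrt{\lambda_n}=\frac{\sigma}{(n-1)\pi}+\frac{\zeta_n''}{n^2},\qquad\{\zeta_n''\}\in l_2.
\end{equation}
\end{thm}
\begin{proof}
Given \eqref{eq:lambda}, condition \eqref{eq:difference} is equivalent to $\{n(d_n-2\sigma/\pi)\}\in l_2$.

\emph{Necessity.} Mark the functions belonging to the second problem with a tilde. By Theorem~\ref{thm:necessity}, Lemma~\ref{lem:product} applies with $d=2\sigma/\pi$. The functions $\chi$ and $\tilde\chi$ have order $\frac12$, so by Hadamard's theorem $\tilde\chi/\chi$ is a constant multiple of $R$. Letting $\lambda\to-\infty$ in \eqref{eq:chi} shows that the constant is $1$. Constancy of the Wronskian gives
\[
  \tilde\chi w-\chi\tilde w=\rho(\tilde\varphi\varphi'-\tilde\varphi'\varphi)=-\rho\sigma.
\]
Hence, by Lemma~\ref{lem:simple},
\begin{equation}\label{eq:residue}
  \beta_n=-\tilde\chi(\lambda_n)/\dot\chi(\lambda_n)=\sigma/\gamma_n.
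\end{equation}
Now \eqref{eq:gamma} and Lemma~\ref{lem:product} give \eqref{eq:difference}. Since all $\beta_n$ are positive, $R$ has a zero in each interval $(\lambda_n,\lambda_{n+1})$. For large $N$ we have $\mu_N>\lambda_N$, so at most $N$ zeros lie below $\lambda_N$. This forces \eqref{eq:interlace}.

\emph{Sufficiency.} By Lemma~\ref{lem:product} the numbers $\gamma_n:=\sigma/\beta_n$ are positive and satisfy \eqref{eq:gamma}. Theorem~\ref{thm:main} provides a problem with spectral data $\{\lambda_n,\gamma_n\}$. Replace its $h$ by $h+\sigma$, and let $R^*$ be the product formed with the new eigenvalues in place of the $\mu_n$. By the first part these eigenvalues interlace with the $\lambda_n$, and by \eqref{eq:residue} the functions $R^*$ and $R$ have the same residues. The expansion in Lemma~\ref{lem:product} gives $R^*=R$, so the new eigenvalues are the $\mu_n$.
\end{proof}

\begin{rem}
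Formula \eqref{eq:difference} is the one derived at the end of Section~6 of \cite{G05}. In formula (7.2) of that paper the denominator is misprinted as $n\pi$; the difference cannot be absorbed in the remainder.
\end{rem}

\end{document}
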